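\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathbf M}
\newcommand{\h}{\mathbf h}
\newcommand{\g}{\mathfrak g}
\newcommand{\mt}{\mathfrak m}
\newcommand{\ph}{\varphi}
\newcommand{\mL}{m_{\mathrm L}}
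\newcommand{\mHL}{m_{\mathrm{HL}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\title{The maximal dimension of a global variation of Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the dimension of the period image of a global variation of Hodge structures by half the minimal rank of a Levi form of the horizontal distribution. The bound holds from level $2$ on and improves Khelifa's Hodge locus bound. For a period domain of weight $w$ it equals the smallest Hodge number $m=h^{p,q}$ with $p,q>0$. We then prove a converse. For arbitrary positive Hodge numbers with sum at least $wm$, we construct a variation of geometric origin, with coefficients in a totally real field and Zariski dense monodromy, whose period image has dimension exactly $m$. This determines the maximal dimension for all such Hodge numbers. For the remaining ones we determine it up to a factor $1-1/w$.
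\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Consider a polarized integral variation of Hodge structures $\V$ over a smooth connected quasi-projective complex variety $S$, with generic Hodge datum $(\G,D)$ and period map $\ph:S^\an\to\Gamma\backslash D$. Suppose that $\G^\der$ is $\Q$-simple. A point of $D$ grades the complexified Lie algebra $\g$ of $\G^{\mathrm{ad}}$:
\[
\g=\bigoplus_{k\in\Z}\g^k,\qquad \g^k=\g^{k,-k}.
\]
The largest $k$ with $\g^k\neq0$ is called the \emph{level}. By Griffiths transversality, the tangent spaces to the period image are abelian subspaces of $\g^{-1}$. The largest dimension of such a subspace is the bound of Carlson and Toledo \cite{ct}. For period domains it was computed in \cite{ckt}, and it grows quadratically with the Hodge numbers.

Khelifa \cite{kh} discovered that the algebraicity of $S$ imposes a much stronger restriction. In level at least $3$ he proved that
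\[
\dim\ph(S^\an)\leqslant \mHL(\G,D):=\inf_{(\M,D_M)\subsetneq(\G,D)}\big(\dim D-\dim D_M\big)-1 .
\]
For a period domain with Hodge numbers $h_j=h^{w-j,j}$ of sum $n$, he deduced the bound $\frac12(n-h_{w/2})-1$ in even weight $w\geqslant4$ and the bound $n-2-\max_jh_j$ in odd weight $w\geqslant3$. He also showed that sextic fourfolds attain the first of these. This settles the following problem for one set of Hodge numbers.

\begin{question}\label{q}
Given the Hodge numbers, what is the largest dimension of the period image of a variation with Zariski dense monodromy on a quasi-projective base? Is it attained by a variation of geometric origin?
\end{question}

An answer requires a better upper bound, together with a way of producing large variations with prescribed Hodge numbers. We provide both.

\subsection{Bounds in level at least $2$}
The upper bound measures how far the horizontal distribution is from being integrable.

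\begin{definition}
Let $\g$ be a graded semisimple Lie algebra of level at least $2$. The \emph{Levi form} attached to a linear form $\ell$ on $\g^{-2}$ is the alternating form $\omega_\ell(\xi,\eta)=\ell([\xi,\eta])$ on $\g^{-1}$. If $\g^{-1}$ generates $\g^{<0}$, the \emph{Levi bound} is
\[
\mL(\g)=\tfrac12\min_{\ell\neq0}\rk\omega_\ell .
\]
Otherwise we put $\mL(\g)=0$. For a Hodge datum we also write $\mL(\G,D)$.
\end{definition}

\begin{theorem}\label{main}
Let $\V$ be a polarized integral variation of Hodge structures on a smooth connected quasi-projective variety $S$. Assume that its generic Hodge datum $(\G,D)$ has level at least $2$ and that $\G^\der$ is $\Q$-simple. Then
\[
\dim\ph(S^\an)\leqslant\mL(\G,D).
\]
If the level is at least $3$ and $\ph$ is not constant, then $\mL(\G,D)\leqslant\mHL(\G,D)$.
\end{theorem}

The number $\mL$ is found by counting roots (Lemma \ref{roots}). For example, it is at most $28$ for all data of type $E_8$. To discuss period domains we adopt the following notation.

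\begin{convention}\label{conv}
A \emph{Hodge vector} is a sequence $\h=(h_0,\dots,h_w)$ of positive integers with $h_j=h_{w-j}$, $w\geqslant2$ and $(w,h_0)\neq(2,1)$. We set
\[
n=h_0+\dots+h_w,\qquad m=\min\{h_1,\dots,h_{w-1}\}.
\]
\end{convention}

Weight $1$ and the vectors $(1,h_1,1)$ are left out because they belong to Shimura varieties. Zeros are left out because a gap in the Hodge numbers makes a step of the Hodge filtration flat.

Call a polarized \emph{real} variation on a smooth connected quasi-projective base \emph{full} if its connected algebraic monodromy group is the special orthogonal or symplectic group of the polarization. By Andr\'e's theorem \cite{andre}, a non-constant integral variation with Hodge vector $\h$ that is Hodge generic in its period domain is full. The \emph{period dimension} of a variation is the generic rank of its period map. Let $\mu(\h)$ be the largest period dimension of a full variation with Hodge vector $\h$.

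\begin{theorem}\label{computation}
The Levi bound of the period domain with Hodge vector $\h$ equals $m$, and $\mu(\h)\leqslant m$.
\end{theorem}

\subsection{Sharpness}
Our principal result goes in the opposite direction and applies to every Hodge vector.

\begin{theorem}\label{existence}
Let $\h$ be a Hodge vector and let $b$ be an integer with $1\leqslant b\leqslant\min\{m,n/w\}$. There is a full variation $\V$ with Hodge vector $\h$ and period dimension $b$.

More precisely, $\V=\V_\Z\otimes_{\mathcal O_K}\R$, where $K\subset\R$ is a totally real number field and $\V_\Z$ is a polarized integral variation of geometric origin with an action of $\mathcal O_K$. The variation $\V_\Z$ also has period dimension $b$, and its derived generic Mumford--Tate group is $\Q$-simple. If $h_1=\dots=h_{w-1}=b$, then $K=\Q$.
\end{theorem}

\begin{corollary}\label{exact}
Let $\h$ be a Hodge vector.
\begin{itemize}
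\item[$(a)$] If $n\geqslant wm$, then
\[
\mu(\h)=m .
\]
Moreover $\dim\ph(S^\an)=\mL(\G,D)=m$ for an integral variation of geometric origin as in Theorem \ref{main}, whose connected Mumford--Tate domain has the connected period domain of $\h$ as a factor.
\item[$(b)$] If $h_1=\dots=h_{w-1}\leqslant2h_0$, the maximum is attained by a full integral variation of geometric origin with Hodge vector $\h$.
\item[$(c)$] If $n<wm$, then $(1-\frac1w)m-1<\lfloor n/w\rfloor\leqslant\mu(\h)\leqslant m$.
\end{itemize}
\end{corollary}

One always has $n\geqslant(w-1)m+2h_0$. So the condition in $(a)$ holds as soon as $2h_0\geqslant m$, and also as soon as some Hodge number is at least $2m$. In odd weight a period datum is determined by its Hodge numbers, so $(b)$ answers both parts of \cite[Question 1.1]{kh} for those data. This covers every period datum of weight $3$ with $1\leqslant h^{2,1}\leqslant2h^{3,0}$.

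For $\h=(50,100,100,50)$, the Carlson--Toledo bound is at least $5050$ and the explicit bound of \cite{kh} is $198$. The true maximum is $100$, and it is attained over $\Q$. For the Hodge vector $(6,1161,4332,1161,6)$ of septic fourfolds, the maximum is $1161$, whereas the hypersurfaces themselves have only $756$ moduli.

Some cases remain open. We do not know whether one can take $K=\Q$ throughout $(a)$, and we make no claim of optimality for other types of Hodge data. Nor do we determine $\mu(\h)$ when $n<wm$. That range contains the vectors $(1,m,m,1)$ with $m\geqslant 3$. Quintic threefolds give $\mu(1,101,101,1)=101$, while a proof that $\mu(1,m,m,1)<m$ for all large $m$ would bound $h^{2,1}$ for Calabi--Yau threefolds with full monodromy.

Let us indicate where the methods come from. The upper bound rests on the Ax--Schanuel theorem \cite{bt,bcfn}. Baldi, Klingler and Ullmo \cite{bku} observed that horizontality forces intersections to be atypical, and \cite{kh} plays this against the existence results of \cite{es,ku}. We follow the same principle, with centralizers of nilpotent elements in place of Hodge subdata. See \cite{gao} for an earlier use of Ax--Schanuel to compute a generic rank.

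The variations of Theorem \ref{existence} are parabolic cohomology groups of a hypergeometric local system pulled back by a moving polynomial. Hodge numbers of such pullbacks were computed in low rank in \cite{amsz,dht}, and parabolic cohomology in families is studied in \cite{dw,dk}. What we add is a choice of family that reaches arbitrary Hodge vectors, and the determination of its period dimension and monodromy.

\subsection{Notations}
\begin{itemize}
\item \emph{Variations:} $F^\bullet$ is the Hodge filtration, $\nabla$ the flat connection and $\theta=\Gr_F\nabla$ the Higgs field. Flat bundles carry Deligne's regular singular algebraic structure. The filtration $F^\bullet$ is algebraic for this structure (\cite{schmid}, and \cite{deng} without integrality).
\item \emph{Curves:} $\iota$ is the inclusion of a punctured curve into its completion. The \emph{parabolic cohomology} $H^1(\p^1,\iota_*\LL)$ consists of the classes on the punctured curve that vanish near each puncture.
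\item \emph{Linear algebra:} a \emph{pseudo-reflection} is an automorphism $T$ with $\rk(T-1)=1$.
\end{itemize}

\section{Levi forms and dimension of period images}

In this section $\V$ has a non-constant period map and is of one of two kinds. Either it is as in Theorem \ref{main} and $H=\G^{\mathrm{ad}}_\C$, or it is full with Hodge vector $\h$ and $H$ is the adjoint group of the complex special orthogonal or symplectic group. In the second case $H$ is simple and the level is at least $2$, by Convention \ref{conv}.

Let $\g$ be the Lie algebra of $H$, graded by a reference point of the domain. After a finite \'etale base change the monodromy gives a homomorphism $\rho:\pi_1(S)\to H$. Its image is Zariski dense; in the first case this is \cite[Thm. 1]{andre}. We denote by $\mathcal G$ the adjoint variation, a flat bundle of Lie algebras with fibre $\g$.

\subsection{Consequences of Zariski density}
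The next two lemmas are known; for the first, compare \cite[Prop. 7.4]{bku}.

\begin{lemma}\label{generate}
The subspace $\g^{-1}$ generates $\g^{<0}$.
\end{lemma}

\begin{proof}
Let $\mathfrak k$ be the subalgebra generated by $\g^{-1}$, $\g^0$ and $\g^1$. By the Jacobi identity, $\mathfrak k^{<0}$ is generated by $\g^{-1}$. The same construction in each fibre gives a $C^\infty$ subbundle of $\mathcal G$. Write $\nabla=\nabla^0+\ad\theta+\ad\bar\theta$, where $\nabla^0$ respects the grading and the bracket. All three terms preserve the subbundle, so it is flat. By density $\mathfrak k$ is an ideal. It contains a Cartan subalgebra, so $\mathfrak k=\g$.
\end{proof}

\begin{lemma}\label{general}
There is a countable union $S_{\mathrm{exc}}$ of strict subvarieties of $S$ with the following property. If $Z\not\subset S_{\mathrm{exc}}$ is an irreducible subvariety and $\rho(\pi_1(Z^{\mathrm{sm}}))$ is not Zariski dense in $H$, then the local period maps are locally constant on $Z$.
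\end{lemma}

\begin{proof}
Using Hilbert schemes and generic topological triviality, we find countably many families $\mathcal Z\subset T\times S$ such that $\mathcal Z$ and $T$ are smooth and connected, $\mathcal Z\to T$ is a topological fibre bundle with smooth connected fibres, and every irreducible subvariety of $S$ has a dense open subset among the fibres. Let $S_{\mathrm{exc}}$ be the union of the closures of the images of the families that do not dominate $S$.

If $\mathcal Z$ dominates $S$, the image of $\pi_1(\mathcal Z)$ has finite index in $\pi_1(S)$, and it normalizes the image of the fundamental group of a fibre. The Zariski closure of $\rho(\pi_1(Z^{\mathrm{sm}}))$ is therefore normal in $H$. In the integral case it is also defined over $\Q$. Being a strict subgroup, it is trivial. The theorem of the fixed part \cite[\S7]{schmid} shows that the period map is constant on $Z^{\mathrm{sm}}$, and we conclude by continuity.
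\end{proof}

Let $\mathcal E\to S$ be the flat algebraic principal $H$-bundle defined by $\rho$. We use the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo. It applies because $H$ is semisimple and because the Galois group of a regular singular connection is the Zariski closure of its monodromy.

\begin{theorem}[{\cite[Thm. A]{bcfn}}]\label{as}
Let $W\subset\mathcal E$ be an algebraic subvariety and $U\subset W$ an irreducible analytic germ contained in a flat leaf. If $\dim W<\dim U+\dim H$, then the projection of $U$ to $S$ lies in an irreducible subvariety whose monodromy is not Zariski dense in $H$.
\end{theorem}

\subsection{Period dimensions in level at least $2$}

\begin{proposition}\label{upper}
The period dimension of $\V$ is at most $\mL(\g)$.
\end{proposition}

\begin{proof}
Let $\ell\neq0$ be a linear form on $\g^{-2}$ and put $2r=\rk\omega_\ell$. Lemma \ref{generate} gives $r>0$. Write $\ell=\kappa(\lambda,\cdot)$, where $\kappa$ is the Killing form and $\lambda\in\g^2$. Let $H_\lambda$ be the centralizer of $\lambda$; its Lie algebra $\g_\lambda$ is graded. As $\omega_\ell(\xi,\eta)=\kappa([\lambda,\xi],\eta)$, the kernel of $\omega_\ell$ is $\g_\lambda\cap\g^{-1}$. An abelian subspace $\mathfrak a\subset\g^{-1}$ is isotropic for $\omega_\ell$, so
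\begin{equation}\label{half}
\dim[\mathfrak a,\lambda]\leqslant r .
\end{equation}
Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak p=\g^{\geqslant0}$. Looking at degree $-1$, we get
\begin{equation}\label{codim}
\dim PH_\lambda=\dim(\mathfrak p+\g_\lambda)\leqslant\dim H-2r .
\end{equation}

View points of $\mathcal E$ as Lie algebra isomorphisms $\g\to\mathcal G_s$. Those that respect the Hodge filtrations form an algebraic principal $P$-bundle $\mathcal P\subset\mathcal E$. Over a small open subset of $S$, choose a flat trivialization of $\mathcal E$ and write its points as $(s,g)$. The period map sends $s$ to $gP$ for any $(s,g)\in\mathcal P$. Hence at $y=(s,g)\in\mathcal P$ the form $g^{-1}dg$ maps $T_y\mathcal P$ onto $\mathfrak a_y\oplus\mathfrak p$, where $\mathfrak a_y\subset\g^{-1}$ is the image of the differential of the period map. This subspace is abelian.

Consider the holomorphic map $\Phi(s,g)=\mathrm{Ad}(g)\lambda$ from this part of $\mathcal P$ to $\g$. Its rank at $y$ is $\dim[\mathfrak a_y,\lambda]+\dim[\mathfrak p,\lambda]$. Its rank along the fibres of $\mathcal P\to S$ is everywhere $\dim[\mathfrak p,\lambda]$.

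Choose $y_0=(s_0,g_0)$ with $s_0\notin S_{\mathrm{exc}}$, at which $\Phi$ and the period map both have maximal rank. Near $y_0$ the fibre of $\Phi$ is a manifold, and its projection to $S$ has constant rank $\dim S-\dim[\mathfrak a_{y_0},\lambda]$. By \eqref{half}, the image is a germ of submanifold $U$ at $s_0$ of codimension at most $r$.

For each $s\in U$ there is a point $(s,g)\in\mathcal P$ with $g_0\in gH_\lambda$. So $U\times\{g_0\}$, which lies in a flat leaf, is contained in the Zariski closure $W$ of $\mathcal P\cdot H_\lambda$. By \eqref{codim},
\[
\dim W\leqslant\dim S+\dim H-2r<\dim U+\dim H .
\]
Theorem \ref{as} and Lemma \ref{general} show that the period map is constant on $U$. Its rank at $s_0$ is thus at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the comparison with $\mHL$ remains. Let $(\M,D_M)$ be a strict subdatum, grade $\g$ by a point of $D_M$, and let $\mt$ be the image of $\mathrm{Lie}\,\M_\C$ in $\g$. Then $\mt\neq\g$. Otherwise $\M$ would be normal in $\G$ and every point of $D$ would factor through it, although $\G$ is the generic Mumford--Tate group.

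By \cite[Prop. 7.5]{bku}, a $\Q$-simple Hodge--Lie algebra of level at least $3$ that is generated in level $1$ has no strict rational Hodge subalgebra containing all $\g^k$ with $|k|\geqslant2$. So there is a least $k\geqslant2$ with $\mt^{-k}\neq\g^{-k}$. Let $\nu\neq0$ be a linear form on $\g^{-k}$ that kills $\mt^{-k}$. By Lemma \ref{generate} there are $z_1,\dots,z_{k-2}\in\g^{-1}$ such that
\[
\ell=\nu\circ\ad z_1\circ\dots\circ\ad z_{k-2}
\]
is non-zero on $\g^{-2}$.

For $\xi,\eta\in\mt^{-1}$, expand $\ad z_1\cdots\ad z_{k-2}[\xi,\eta]$ by the Leibniz rule. Every term is a bracket of two elements, each of which is $\xi$, $\eta$, or an element of some $\g^{-i}$ with $2\leqslant i<k$. All terms therefore lie in $\mt$, and $\mt^{-1}$ is isotropic for $\omega_\ell$. It follows that
\[
\mL(\G,D)\leqslant\dim\g^{-1}-\dim\mt^{-1}\leqslant\dim D-\dim D_M-1,
\]
where the last step uses $\mt^{-k}\neq\g^{-k}$.
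\end{proof}

\section{The Levi bound for period data}

Fix a Cartan subalgebra of $\g$ inside $\g^0$, so that every root has a degree.

\begin{lemma}\label{roots}
Assume that $\g^{-1}$ generates $\g^{<0}$. For a root $\beta$ of degree $-2$, let $c(\beta)$ be the number of unordered pairs of roots of degree $-1$ with sum $\beta$. Then $\mL(\g)=\min_\beta c(\beta)$.
\end{lemma}

\begin{proof}
The forms $\ell$ for which $\omega_\ell$ has minimal rank define a closed subset of a projective space, stable under the maximal torus. This subset contains a fixed point, which is the coordinate form of a root $\beta$. The corresponding Levi form pairs the root spaces of $\gamma$ and $\delta$ non-trivially exactly when $\gamma+\delta=\beta$. Its rank is $2c(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{computation}]
Let $V_\C=\bigoplus V_j$, with $V_j=V^{w-j,j}$, be the standard representation. Its weights have multiplicity one. The roots are the differences of two distinct weights, except that opposite weights do not give a root when $w$ is even. Since no $h_j$ vanishes, the simple roots for an order compatible with the grading have degree $0$ or $1$. So $\g^{-1}$ generates $\g^{<0}$.

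Write a root of degree $-2$ as $\beta=\epsilon''-\epsilon$, with $\epsilon$ a weight of $V_{j-1}$ and $\epsilon''$ a weight of $V_{j+1}$. We have $\epsilon''\neq-\epsilon$: for even $w$ because $\beta$ is a root, and for odd $w$ by parity. The root space of $\beta$ maps the weight line of $\epsilon$ onto that of $\epsilon''$. Hence every pair counted by $c(\beta)$ has the form $\{\epsilon'-\epsilon,\epsilon''-\epsilon'\}$ for a weight $\epsilon'$ of $V_j$.

Conversely, every such $\epsilon'$ gives a pair of roots, since for even $w$ opposite weights never lie in adjacent pieces $V_i$. Distinct $\epsilon'$ give distinct pairs, because the non-zero vector $\epsilon+\epsilon''$ is a sum of two weights in only one way. Thus $c(\beta)=h_j$.

Every $j$ with $0<j<w$ arises from some $\beta$, except $j=w/2$ when $h_{j-1}=1$. In that case $w\geqslant4$, and the minimum $m=1$ is already attained at $j-1$. So $\mL=m$, and Proposition \ref{upper} gives $\mu(\h)\leqslant m$.
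\end{proof}

\begin{remark}
For other groups the Levi bound can be smaller than the Hodge numbers suggest. Grade $E_6$ by the two end nodes of its long chain. The representation of dimension $27$ then has Hodge numbers $(1,8,9,8,1)$. Here $\g^{-1}$ is the sum of the two half-spin representations of $D_4$ and $\g^{-2}$ is the vector representation, which gives $\mL=4$. In a simply laced root system with Coxeter number $h$, each root is the sum of exactly $h-2$ unordered pairs of roots, so $\mL\leqslant h-2$ for every grading.
\end{remark}

\section{Maximality of the variations attached to polynomials}

We now prove Theorem \ref{existence}. Fix $w\geqslant2$ and rational numbers
\[
0<\alpha_1\leqslant\dots\leqslant\alpha_w<1,\qquad\alpha_j+\alpha_{w+1-j}=1 .
\]
They will be chosen in terms of $\h$ in \S\ref{choice}.

\subsection{The hypergeometric variation}
Let $X=\p^1\setminus\{0,1,\infty\}$, with coordinate $z$. Let $\LL$ be the hypergeometric local system of rank $w$ on $X$ with the following local monodromies: a single unipotent Jordan block at $0$, a pseudo-reflection of determinant $(-1)^w$ at $1$, and an element with characteristic polynomial $\prod_j(T-e^{2\pi i\alpha_j})$ at $\infty$. It is irreducible and defined over $\mathcal O_K$, where $K$ is the totally real field generated by the coefficients of this polynomial \cite[\S3]{bh}.

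The restriction of $\LL$ to a subgroup of finite index is semisimple, and its image contains a unipotent element with a single Jordan block. Hence $\LL$ remains irreducible after pullback by any non-constant map from a connected smooth curve.

By \cite[Thm. 8.4.1]{rls}, an irreducible rigid local system with quasi-unipotent local monodromy is of geometric origin. Thus $\LL$ underlies a polarized complex variation, which is unique up to a shift \cite[Prop. 1.13]{del}. The Jordan block at $0$ forces its Hodge numbers to be $(1,\dots,1)$. We normalize its types to be $(w-1,0),\dots,(0,w-1)$, and by uniqueness it is then a real variation.

The Galois conjugates of $\LL$ are of the same form. So the $\mathcal O_K$-structure defines an integral variation $\LL_\Z$ of weight $w-1$ with $\LL=\LL_\Z\otimes_{\mathcal O_K}\R$. It is polarized by the trace of the invariant form over $K$, once this form is scaled to have the right sign at each real place.

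Put $E_j=\Gr_F^{w-j}(\LL\otimes\mathcal O_X)$ for $1\leqslant j\leqslant w$. A rational section of $E_j$ has \emph{order} $a\in\Q$ at a point with local coordinate $t$ if its Hodge norm is $|t|^a$ up to powers of $|\log|t||$. Equivalently, $a$ is the largest number such that the section comes from the Deligne extension with residue eigenvalues in $[a,a+1)$. We use three standard facts \cite{schmid,simpson}.
\begin{itemize}
\item[(i)] Modulo $\Z$, the orders of sections of $E_1,\dots,E_w$ at a point are the eigenvalues of the residue of $\nabla$, with multiplicities.
\item[(ii)] The map $\theta(t\partial_t):E_j\to E_{j+1}$ does not decrease orders. It preserves them exactly when the nilpotent part $N$ of the residue is non-zero on the corresponding graded piece. Since $N$ is strict for the limit Hodge filtration, this happens for $\rk N$ values of $j$.
\item[(iii)] The sum of all orders of a non-zero section, which is the parabolic degree, is positive for $E_1$ and negative for $E_w$.
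\end{itemize}

Set $k=\lfloor w/2\rfloor+1\geqslant2$. Put $\varepsilon_j=1$ for $j\geqslant k$ and $\varepsilon_j=0$ for $j<k$. The next lemma is a form of known computations \cite{fed,ekmz,fou}; we prove it in the normalization we need.

\begin{lemma}\label{orders}
There are nowhere vanishing sections $e_j$ of $E_j$ on $X$, with $e_{j+1}=\theta(z\partial_z)e_j$, whose orders $o_j$ satisfy
\[
o_j(0)=0,\qquad\lfloor o_j(1)\rfloor=-\varepsilon_j,\qquad o_j(\infty)=\alpha_j .
\]
In the Deligne extension with residue eigenvalues in $[0,1)$, the image of the residue has its non-zero graded pieces at the indices $j\geqslant2$ over $0$, and at the index $j=k$ over $1$.
\end{lemma}

\begin{proof}
Take a rational section $e_1\neq0$ and define $e_j$ by the recursion. These sections are non-zero because $\LL$ is irreducible. By (ii), the sequence $o_j(z)$ is non-decreasing in $j$ for $z\neq1$, and $o_{j+1}(1)\geqslant o_j(1)-1$.

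If $w$ is even, the monodromy at $1$ is unipotent with $\rk N=1$. All $o_j(1)$ are then integers, and the last inequality is an equality for exactly one $j$. By self-duality this is $j=k-1$. If $w$ is odd, the monodromy at $1$ is a reflection. The inequality is then always strict, and exactly one $o_j(1)$ is not an integer. By self-duality this is $o_k(1)$. In both cases the integers $u_j=\lfloor o_j(1)\rfloor+\varepsilon_j$ are non-decreasing, and the image of the residue at $1$ has index $k$. The assertion on the residue at $0$ follows from (ii), as $\rk N=w-1$ there.

Multiply $e_1$ by a rational function so that $o_1(z)=0$ for all $z\neq\infty$. Then $u_1=0$, and (iii) gives
\[
o_1(\infty)>0,\qquad o_w(\infty)+u_w+\sum_{z\neq1,\infty}o_w(z)<1 .
\]
In the second inequality the first term is positive and the others are non-negative integers. So all $u_j$ vanish, and so do all $o_j(z)$ with $z\neq1,\infty$. Moreover $0<o_1(\infty)\leqslant\dots\leqslant o_w(\infty)<1$, and (i) gives $o_j(\infty)=\alpha_j$.
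\end{proof}

\subsection{Hodge numbers}
Fix integers $b$ and $d$ such that
\begin{equation}\label{conditions}
1\leqslant b<d,\qquad d\alpha_1>1,\qquad d\alpha_j\notin\Z\ \text{ for all }j .
\end{equation}
Let $A$ be the space of polynomials
\[
f(x)=x^{d-b}g(x),
\]
where $g$ has degree $b$ and simple non-zero roots. It is smooth and connected, of dimension $b+1$. Let $S\subset A$ be the open subset on which $1$ is not a critical value of $f$. For $f\in S$, the complement $\Delta$ of $C_f=f^{-1}(X)$ in $\p^1$ consists of $\infty$, the $b+1$ zeros of $f$ and the $d$ points of $f^{-1}(1)$.

By \cite{zucker,saito}, the spaces
\[
V_f=H^1(\p^1,\iota_*f^*\LL)\subset H^1(C_f,f^*\LL)
\]
form a polarized real variation $\V$ of weight $w$ on $S$. Starting from $\LL_\Z$ and dividing by torsion, we get an integral variation $\V_\Z$ with $\V=\V_\Z\otimes_{\mathcal O_K}\R$. Since $\LL_\Z$ is of geometric origin, so is $\V_\Z$, by the decomposition theorem. From now on we use complex coefficients and write $e=e_1$.

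\begin{proposition}\label{numbers}
The Hodge numbers $h_j=h^{w-j,j}$ of $\V$ are
\[
h_0=h_w=\lfloor d\alpha_1\rfloor,\qquad h_j=b+\lfloor d\alpha_{j+1}\rfloor-\lfloor d\alpha_j\rfloor\quad(0<j<w).
\]
The map $p\mapsto[\omega_p]$, where $\omega_p=p(x)\,f^*e\,dx$, identifies the polynomials of degree less than $h_0$ with $F^wV_f$.
\end{proposition}

\begin{proof}
We recall Zucker's description of the Hodge filtration (\cite{zucker}; see also \cite[\S2]{ds}). Let $\mathcal M$ be the Deligne extension of $f^*\LL$ with residue eigenvalues in $[0,1)$. Let $\mathcal N\subset\mathcal M\otimes\Omega^1(\log\Delta)$ consist of the forms whose residue at each point lies in the image of the residue of $\nabla$. Give $\mathcal N$ the filtration induced from $\mathcal M$. Then $\nabla:\mathcal M\to\mathcal N$ resolves $\iota_*f^*\LL$, the subcomplexes $F^i\mathcal M\to F^{i-1}\mathcal N$ define the Hodge filtration, and the associated spectral sequence degenerates at its first page.

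Write $M_j=\Gr_F^{w-j}\mathcal M$ and $N_j=\Gr_F^{w-j}\mathcal N$. As $f^*\LL$ is irreducible, there is no cohomology in degrees $0$ and $2$. Therefore
\[
F^wV_f=H^0(\p^1,N_1),\qquad h_j=\deg N_{j+1}-\deg M_j\quad(0<j<w).
\]
Under pullback, orders are multiplied by the ramification index. Lemma \ref{orders} thus gives
\begin{equation}\label{degrees}
\deg M_j=\lfloor d\alpha_j\rfloor-d\varepsilon_j .
\end{equation}
We have $N_j=M_j\otimes\Omega^1(\Delta_j)$, where $\Delta_j\subset\Delta$ is the set of points at which the image of the residue has a non-zero graded piece of index $j$. By \eqref{conditions} the residue at $\infty$ is invertible, so $\infty\in\Delta_j$ for all $j$. By Lemma \ref{orders}, the zeros of $f$ belong to $\Delta_j$ exactly for $j\geqslant2$, and the points of $f^{-1}(1)$ exactly for $j=k$. Hence
\[
\deg N_1=\lfloor d\alpha_1\rfloor-1,\qquad\deg N_{j+1}=\lfloor d\alpha_{j+1}\rfloor-d\varepsilon_j+b\quad(0<j<w).
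\]
This gives the Hodge numbers. The last assertion holds because $f^*e\,dx$ generates $N_1$ over $\mathbb A^1$.
\end{proof}

\subsection{The period dimension}
Write $f'=x^{d-b-1}q$, where $q=(d-b)g+xg'$. The map $g\mapsto q$ is a linear automorphism of the space of polynomials of degree at most $b$. For $f\in S$, the polynomial $q$ has degree $b$ and its roots $r_1,\dots,r_b$ lie in $C_f$. Let $S^\circ\subset S$ be the dense open subset on which they are distinct. Tangent vectors to $S$ are polynomials $\dot f=x^{d-b}\dot g$ with $\deg\dot g\leqslant b$.

The next statement shows that moving a single critical value has an effect of rank one on $F^w$. For elliptic surfaces this phenomenon was found by Shepherd-Barron \cite{sb}.

\begin{proposition}\label{torelli}
Let $f\in S^\circ$ and $\deg p<h_0$. Then $\theta(\dot f)[\omega_p]=0$ if and only if $p(r_i)\dot g(r_i)=0$ for all $i$. The variations $\V$ and $\V_\Z$ have period dimension $b$.
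\end{proposition}

\begin{proof}
We compute in the algebraic de Rham cohomology of the affine curve $C_f$. The Gauss--Manin derivative of $[\omega_p]$ along $\dot f$, with $p$ fixed, is the class of
\[
\eta=p\dot f\,f^*(\nabla_{\partial_z}e)\,dx=p\,\frac{\dot g}{g}\,f^*(\nabla_{z\partial_z}e)\,dx .
\]

Suppose that $p\dot g$ vanishes at all $r_i$. Then $R=p\dot f/f'=xp\dot g/q$ is a polynomial of degree at most $h_0$, and $\eta=\nabla(Rf^*e)-\omega_{R'}$. So $[\eta]\in F^w$.

Conversely, suppose that $\eta=\omega_{p_1}+\nabla u$, with $\deg p_1<h_0$ and $u$ an algebraic section on $C_f$. The second expression for $\eta$ shows that it is a global section of $F^{w-2}\mathcal M\otimes\Omega^1(\log\Delta)$. Indeed, its poles at the finite points of $\Delta$ are at most simple. At $\infty$, the section $f^*(\nabla_{z\partial_z}e)$ has order at least $d\alpha_1\geqslant\deg(xp)$, and $\dot g/g$ is regular.

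Thus $\nabla u$ is logarithmic. No residue of $\nabla$ has a positive integer as an eigenvalue, so $u$ has no pole, that is, $u\in H^0(\p^1,\mathcal M)$. By \eqref{degrees} we have $\deg M_w<0$, so $u$ lies in $F^1$. If $u\in F^i$ with $i\leqslant w-2$, then $\nabla u\in F^i$. The Higgs field is generically injective on $\Gr_F^i$ for $i\geqslant1$, so $u\in F^{i+1}$. By induction $u=Rf^*e$ for a regular function $R$ on $C_f$. Reducing the equation $\eta=\omega_{p_1}+\nabla u$ modulo $F^{w-1}$ gives $p\dot f=Rf'$. So $p\dot g$ vanishes at every $r_i$.

Taking $p=1$ shows that the period map of $\V$ has rank at least $b$. On the other hand, the period maps of $\V$ and $\V_\Z$ are locally constant along the curves $c\mapsto f(cx)$, and $\dim S=b+1$.
\end{proof}

\subsection{The monodromy group}
We follow the pattern of Deligne's argument for Lefschetz pencils \cite[\S4.4]{weil}. The group theory is supplied by a theorem of Kazhdan--Margulis, Gabber and Beukers--Heckman.

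\begin{theorem}[{\cite[Thm. 1.4]{esde}}]\label{reflection}
A connected semisimple subgroup of $\mathrm{GL}(V)$ that acts irreducibly on the complex vector space $V$ and is normalized by a pseudo-reflection is $\mathrm{SL}(V)$, a special orthogonal group $\mathrm{SO}(V)$ or a symplectic group $\mathrm{Sp}(V)$.
\end{theorem}

\begin{proposition}\label{full}
The variation $\V$ is full.
\end{proposition}

\begin{proof}
The critical values $t_i=f(r_i)$ have independent differentials $\dot f\mapsto\dot f(r_i)$ on $S^\circ$. We can therefore fix $f\in S^\circ$ at which they are distinct. Let $V=V_f$ and let $\Lambda\subset\mathrm{GL}(V)$ be the monodromy group. It acts semisimply \cite{del}. Consider the curve $L=\{\tau f:\tau\in\C^*\}\subset A$. Its intersection $L^\circ$ with $S$ is the complement of the points $\tau=1/t_i$. Let $T_1,\dots,T_b\in\Lambda$ be local monodromies around these points.

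\smallskip
\emph{Step 1. The $T_i$ are conjugate in $\Lambda$, and $\rk(T_i-1)\leqslant1$.}
The hypersurface $A\setminus S$ is the image of
\[
\{(f_1,r)\in A\times\C^*:f_1(r)=1,\ f_1'(r)=0\},
\]
which is open in an affine bundle over $\C^*$. So $A\setminus S$ is irreducible. Near $f/t_i$ it is defined by setting the $i$-th critical value equal to $1$, so $L$ meets it transversally at smooth points. Hence the $T_i$ are conjugate.

As $\tau$ tends to $1/t_i$, two points of $(\tau f)^{-1}(1)$ collide inside a small disc $B$ around $r_i$. Outside $B$, the family of punctured curves with their local systems is topologically trivial over a full neighbourhood of $1/t_i$. So $T_i$ fixes the classes that come from cohomology relative to $B$, that is, the kernel of the restriction to $H^1(B,\iota_*(\tau f)^*\LL)$. On $B$ the monodromy group is generated by one pseudo-reflection. Thus $H^0$ has dimension $w-1$, and the Euler characteristic is $-w+2(w-1)=w-2$. It follows that this $H^1$ has dimension $1$.

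\smallskip
\emph{Step 2. No non-zero $\Lambda$-submodule of $V$ is fixed pointwise by all $T_i$.}
The restriction of such a submodule to $L^\circ$ would extend to a local system on $L=\C^*$. There would then be a rank one local system $\KK$ on $\C^*$ and a non-zero global section of $\V\otimes\KK$ on $L^\circ$. Put
\[
Y=\{(x,\tau)\in\C\times\C^*:\tau f(x)\in X\},\qquad z=\tau f(x),\qquad\mathbb W=z^*\LL\otimes\tau^*\KK .
\]
On every fibre of $\tau:Y\to\C^*$, the local system $\mathbb W$ is irreducible of rank $w$, so it has no sections. By the Leray spectral sequence, our section comes from a class in $H^1(\tau^{-1}(L^\circ),\mathbb W)$. By the Gysin sequence, the obstruction to extending this class to $Y$ lies in $H^0$ of the missing fibres, which is zero.

The coordinates $(x,z)$ identify $Y$ with $\{f\neq0\}\times X$ and $\mathbb W$ with $f^*\KK^{-1}\boxtimes(\LL\otimes\KK)$. The K\"unneth formula gives
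\[
H^1(Y,\mathbb W)=H^0(\{f\neq0\},f^*\KK^{-1})\otimes H^1(X,\LL\otimes\KK).
\]
Since $f$ has a simple zero, $\KK$ must be trivial. Our section is then $(\tau f)^*c$ for some non-zero $c\in H^1(X,\LL)$. Pullback to a finite cover of a punctured disc is injective on cohomology, and $(\tau f)^*c$ is parabolic, so $c$ is parabolic. But the Euler characteristic formula gives
\[
\dim H^1(\p^1,\iota_*\LL)=(w-1)+1+w-2w=0,
\]
a contradiction.

Steps 1 and 2 show that the $T_i$ are pseudo-reflections. They also show that $V$ is irreducible under $\Lambda$. Indeed, in a decomposition $V=V'\oplus V''$ the element $T_1$ acts trivially on one summand. All its conjugates then do so too, and that summand is zero.

\smallskip
\emph{Step 3. The connected algebraic monodromy group $H_0$ acts isotypically.}
The isotypic components of $H_0$ decompose $\V$, on a finite cover of $S$, into complex subvariations \cite[Prop. 1.13]{del}. At a point of $S^\circ$, let $\partial_i$ be a tangent vector with $\dot g(r_j)=\delta_{ij}$. It is unique modulo the kernel of the differential of the period map. By Proposition \ref{torelli}, the restriction of $\theta(\partial_i)$ to $F^w$ has rank one. It is therefore non-zero on exactly one isotypic component. This component depends continuously on the point and on the root $r_i$. We obtain a $\pi_1(S^\circ)$-equivariant map
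\[
\{\text{roots of }q\}\longrightarrow\{\text{isotypic components}\}.
\]

For a general constant $c$, the polynomial
\[
f_0(x)=c\int_0^xt^{d-b-1}(t-1)^b\,dt
\]
belongs to $S$, because its only non-zero critical point is $1$ and $f_0(1)\neq0,1$. For small $\delta>0$, the loop $q=c\big((x-1)^b-\delta e^{is}\big)$, $0\leqslant s\leqslant2\pi$, lies in $S^\circ$ and is contractible in $S$. It permutes the roots cyclically and acts trivially on $V$. So the map above is constant. Its value is a $\Lambda$-stable component, which must be all of $V$.

\smallskip
\emph{Step 4. Conclusion.}
Write $V=V'\otimes V''$, with $H_0$ acting irreducibly on $V'$ and trivially on $V''$. We have $\dim V'\geqslant2$, since otherwise the monodromy would be finite and the period map constant. As $T_1$ normalizes $H_0$, it has the form $T'\otimes T''$. If $T'$ were scalar, $\rk(T_1-1)$ would be divisible by $\dim V'$. So $T'$ is not scalar. Triangularizing $T''$ makes $T_1-1$ block triangular with $\dim V''$ non-zero diagonal blocks, and hence $\dim V''=1$.

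Thus $H_0$ is irreducible. It preserves the polarization, so its centre is finite and it is semisimple. Since $\dim V>2$, Theorem \ref{reflection} shows that it is the special orthogonal or symplectic group of the polarization.
\end{proof}

\subsection{Choice of the parameters}\label{choice}

\begin{proof}[Proof of Theorem \ref{existence}]
Given $\h$ and $b$, set
\[
d=n-(w-1)b+1,\qquad\alpha_j=\frac1d\Big(h_0+\frac12+\sum_{0<i<j}(h_i-b)\Big)\quad(1\leqslant j\leqslant w).
\]
The $\alpha_j$ are positive and non-decreasing because $b\leqslant m$. The symmetry of $\h$ gives $\alpha_j+\alpha_{w+1-j}=1$. The inequality $b<d$ is equivalent to $wb\leqslant n$, and the other conditions in \eqref{conditions} are clear. By Propositions \ref{numbers}, \ref{torelli} and \ref{full}, the variation $\V$ is full with Hodge vector $\h$, and both $\V$ and $\V_\Z$ have period dimension $b$. If $h_1=\dots=h_{w-1}=b$, then all $\alpha_j$ equal $\frac12$ and $K=\Q$.

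It remains to study the generic Mumford--Tate group $\G$ of $\V_\Z$. Let $\mathbf H$ be the connected algebraic monodromy group over $\Q$. It is a normal subgroup of $\G^\der$ by \cite{andre}. A fibre of $\V_\Z\otimes\overline\Q$ splits as $\bigoplus_\sigma V_\sigma$ over the embeddings of $K$. By Proposition \ref{full} and Galois conjugation, $\mathbf H$ acts on each $V_\sigma$ irreducibly and through an almost simple group. So exactly one simple factor of $\mathbf H_{\overline\Q}$ acts non-trivially on a given $V_\sigma$, and every factor arises in this way. The Galois group is transitive on the embeddings, hence on the factors, and $\mathbf H$ is $\Q$-simple.

A connected normal complement to $\mathbf H$ in $\G^\der$ commutes with $K$ and with $\mathbf H$. It acts on each $V_\sigma$ by scalars, so it is trivial, being semisimple. Hence $\G^\der=\mathbf H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
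Theorems \ref{computation} and \ref{existence} give
\[
\min\{m,\lfloor n/w\rfloor\}\leqslant\mu(\h)\leqslant m .
\]
Together with $n\geqslant(w-1)m+2h_0$ and the last assertion of Theorem \ref{existence}, this proves $(b)$, $(c)$ and the first part of $(a)$. For the rest of $(a)$, take $\V_\Z$ with $b=m$, and let $(\G,D)$ be its generic Hodge datum. By the preceding proof, the adjoint orthogonal or symplectic group of $\V$ is a factor of $\G^{\mathrm{ad}}_\R$. So the connected period domain of $\h$ is a factor of the connected Mumford--Tate domain. Linear forms $\ell$ supported on this factor show that $\mL(\G,D)\leqslant m$, and Theorem \ref{main} gives $m=\dim\ph(S^\an)\leqslant\mL(\G,D)$.
\end{proof}

\begin{remark}
One has $K=\Q$ whenever the multiset of the $e^{2\pi i\alpha_j}$ is Galois stable, and this gives further cases where the maximum is attained over $\Q$. For instance, $\alpha=(\frac13,\frac13,\frac23,\frac23)$ and $d=3a+1$ yield a full integral variation with Hodge vector $(a,b,a+b,b,a)$ and maximal period dimension $b$, for all $1\leqslant b\leqslant3a$.
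\end{remark}

\end{document}
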